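\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Om}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tm}{T_{\max}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Infinite time blow up in the Keller-Segel model\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the classical Keller-Segel system
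\[
\left\{\begin{array}{l}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\[4pt]
v_t=\Delta v-v+u,
\end{array}\right.
\]
with Neumann boundary conditions has global unbounded solutions in every ball of $\R^N$, for every $N\ge3$. Their whole mass concentrates exponentially fast on an equator $\Gamma$ of the boundary, and equals $4\pi|\Gamma|$. This behavior is stable under symmetric perturbations of the data which preserve the mass, whereas slightly smaller masses lead to bounded solutions. The same holds in every domain of revolution with an equatorial plane of symmetry, under a curvature condition which is satisfied by all convex ones. The main tool is an inequality between the free energy and its dissipation near concentrated states.

\smallskip\noindent
{\bf Math Subject Classification (2020):} 35B44, 35B40, 35K51, 35Q92, 92C17
\end{abstract}

\section{Introduction}

This paper deals with the chemotaxis model of Keller and Segel \cite{KS},
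\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta u-\nabla\cdot(u\nabla v), &(x,t)\in\Om\times(0,T),\\[4pt]
v_t=\Delta v-v+u, &(x,t)\in\Om\times(0,T),\\[4pt]
\pa_\nu u=\pa_\nu v=0, &(x,t)\in\pa\Om\times(0,T),\\[4pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &x\in\Om,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Om\subset\R^N$. The unknowns are the density $u$ of a cell population and the concentration $v$ of an attractant produced by the cells. See \cite{BBTW} for a survey.

A solution can fail to be bounded in two ways: it may cease to exist at a finite time $\Tm$, or it may be global and blow up in infinite time. Energy arguments often give unbounded solutions without telling which alternative occurs \cite{HW,W10}. For $N\ge3$, Winkler \cite{W13} showed that a large class of radial solutions in a ball, of arbitrary mass, blow up in finite time. The following description of unbounded solutions, due to Cao \cite[Theorem 1.2]{Cao}, covers both alternatives.

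\begin{proposition}\label{prop:cao}
Let $N\ge2$, and let $(u,v)$ be a nonnegative classical solution of \eqref{sys} with maximal existence time $\Tm\in(0,\infty]$. If $u$ is unbounded, then $\{u^{N/2}(\cdot,t)\}_{t\in(0,\Tm)}$ is not a bounded and equi-integrable family in $L^1(\Om)$.
\end{proposition}

It is a basic question whether the case $\Tm=\infty$ occurs here at all when $N\ge3$. We have found no example in the literature. In the plane, infinite time blow up is known to occur at critical masses; for parabolic-elliptic systems see \cite{BCM,KaS,CS}. In higher dimensions, the parabolic-elliptic system on $\R^N$ has global unbounded radial solutions when $N\ge10$ (see \cite{NS} and the references there). They rely on a comparison principle, which \eqref{sys} lacks, and on the stability of a singular steady state, which fails for $3\le N\le9$.

We answer the question in every dimension $N\ge3$, by a different mechanism. Write $x=(x',x_N)$. We call a set or a function \emph{symmetric} if it is invariant under all orthogonal maps of $x'\in\R^{N-1}$ and under $x_N\mapsto-x_N$. Let $\Om$ be symmetric, and suppose that its boundary contains the sphere
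\[
\Gamma=\{(x',0):|x'|=R\},\qquad R>0,
\]
whose $(N-2)$-dimensional measure we denote by $|\Gamma|$. At a point of $\Gamma$, let $\kappa$ be the principal curvature of $\pa\Om$ in the direction of $x_N$, and let $\gamma=\pm\frac{N-2}R$ be the sum of the other principal curvatures. The signs are chosen so that the curvatures of a ball are positive. We assume that
\begin{equation}\label{curv}
\kappa+2\gamma>0 .
\end{equation}
Every convex symmetric domain satisfies these assumptions. Let $d(x)$ be the distance from $x$ to $\Gamma$, and let $\mathcal X$ be the set of nonnegative symmetric pairs in $C^0(\overline\Om)\times W^{1,\infty}(\Om)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $N\ge3$, and let $\Om\subset\R^N$ be a smooth bounded symmetric domain such that $\Gamma\subset\pa\Om$ and \eqref{curv} holds. Put $m_*=4\pi|\Gamma|$. There is a relatively open set $\cU\subset\mathcal X$, containing data of mass $m_*$ and of every slightly smaller mass, with the following properties for $(u_0,v_0)\in\cU$.
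\begin{itemize}
\item[\rm(i)] If $\io u_0\,dx<m_*$, then the solution of \eqref{sys} is global and bounded.
\item[\rm(ii)] If $\io u_0\,dx=m_*$, then the solution is global and blows up in infinite time. More precisely, there are $\lambda,C>0$ and numbers $\ell(t)>0$ such that
\begin{equation}\label{profile}
\ell(t)+\Big\|u(\cdot,t)-\frac{8\ell(t)^2}{(\ell(t)^2+d^2)^2}\Big\|_{L^1(\Om)}\le Ce^{-\lambda t}\qquad\mbox{for all }t>0 .
\end{equation}
In particular, $u(\cdot,t)$ converges weakly-$*$ to $4\pi$ times the surface measure of $\Gamma$. Outside each neighborhood of $\Gamma$, $u$ remains bounded.
\item[\rm(iii)] In case {\rm(ii)} the growth is exponential. For each $p\in(1,\infty]$ there is $c>0$ such that $\|u(\cdot,t)\|_{L^p(\Om)}\ge e^{ct}$ for all large $t$. For each $p<\infty$ there is $C>0$ such that $\|u(\cdot,t)\|_{L^p(\Om)}\le Ce^{Ct}$ for all $t$ outside a set of finite measure.
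\end{itemize}
\end{thm}

\begin{cor}\label{cor:ball}
For every $N\ge3$ and $R>0$, system \eqref{sys} in the ball $B_R\subset\R^N$ has global classical solutions with $\|u(\cdot,t)\|_{L^\infty(\Om)}\to\infty$ as $t\to\infty$. They have mass $4\pi|S^{N-2}|R^{N-2}$, which is $8\pi^2R$ when $N=3$.
\end{cor}

So although no mass is small enough to prevent blow up when $N\ge3$, there is an open set of symmetric data on which a sharp mass threshold separates boundedness from infinite time blow up. We make no claim about nonsymmetric perturbations or about masses above $m_*$, and we do not determine the exact growth exponent.

The closest earlier results are the following. Horstmann \cite[Theorem 12.4]{H2} constructed solutions of the fully parabolic system in a disc, with mass $4\pi$ and small degradation rate, which concentrate at a boundary point as $t\to\infty$. Agudelo and Pistoia \cite{AP} found \emph{steady states} in rotationally symmetric domains which concentrate along $(N-2)$-dimensional minimal submanifolds of the boundary. \emph{Finite time} blow up on circles was obtained for the parabolic-elliptic system in $\R^3$ in \cite{HNS,BDPM}.

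The argument of \cite{H2} uses that the free energy is bounded from below at the critical mass. For $N\ge3$ this is false at every mass, even among symmetric functions, because cells can gather on the axis. We show instead that states concentrated near $\Gamma$ at a small scale $\ell$ form a local trap, in which the energy exceeds its limiting value by at least a multiple of $(\kappa+2\gamma)\ell$. The axis is controlled by a continuity argument. In the trap, the dissipation bounds the excess energy up to a term which measures the mass left far from $\Gamma$ (Lemma \ref{lem:loj}). A second functional shows that this mass is absorbed at an exponential rate.

Several ingredients are borrowed. Energy expansions along Liouville profiles go back to \cite{CY,DJLW}, and the orthogonal decomposition around a family of profiles is used as in \cite{BE}. Lemma \ref{lem:loj} is in the spirit of the \L ojasiewicz inequalities near bubbles of \cite{MRS}. The exclusion of finite time blow up through a positive residual mass comes from \cite{OSS,H1}. Lemma \ref{lem:2d} follows \cite{NSS}, and rests on the kind of interpolation used in \cite{BHN,Cao}.

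\section{An energy-dissipation inequality}\label{sec:ineq}

From now on all functions on $\Om$ are symmetric. Integrals over subsets of $\Om$ are taken with respect to $dx/|\Gamma|$ unless another measure is shown, so that the mass $m_*$ becomes $4\pi$. We write $\|\cdot\|_k$ for the norm of $L^k(\Om)$, and
\[
\la\vp,\psi\ra=\io(\nabla\vp\cdot\nabla\psi+\vp\psi),\qquad \|\vp\|^2=\la\vp,\vp\ra .
\]
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Om$, on the Lebesgue exponents involved, and on a number $K$ that will be fixed in Section \ref{sec:global} in terms of $\Om$.

Symmetric functions depend only on $(|x'|,x_N)$. Apply the Riemann mapping theorem to a small smooth subdomain of the meridian section of $\Om$ which is even in $x_N$ and agrees with that section near $(R,0)$. This gives conformal coordinates $(|x'|,x_N)=\Psi(y)$, smooth on a half disc $\{|y|\le4\rho,\ y_2\ge0\}$, with $\Psi(0)=(R,0)$ and $|\Psi'(0)|=1$. The line $y_2=0$ corresponds to $\pa\Om$, and symmetric functions are even in $y_1$. Let $\cN\subset\Om$ be the tube where $|y|<4\rho$. Then
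\begin{equation}\label{coord}
\int_\cN\vp=\int\vp\,b\,dy,\qquad \int_\cN\nabla\vp\cdot\nabla\psi=\int a\,\nabla_y\vp\cdot\nabla_y\psi\,dy ,
\end{equation}
where $a=(|x'|/R)^{N-2}$ and $b=a|\Psi'|^2$. In integrals with respect to $dy$, derivatives are always taken in $y$. Since $\pa_{y_2}|\Psi'|(0)=-\kappa$, we have
\begin{equation}\label{ab}
a=1-\gamma y_2+O(|y|^2),\qquad b=1-(\gamma+2\kappa)y_2+O(|y|^2).
\end{equation}
We fix $\rho\le\frac14$ so small that $\frac12\le a,b\le2$. Put $s=|y|$ in $\cN$ and $s=4\rho$ elsewhere, and let $\Om_r=\{x\in\Om:s>r\}$. Let $\chi=\chi(s)$ be a smooth nonincreasing function with $\chi=1$ for $s\le\rho$ and $\chi=0$ for $s\ge2\rho$.

Let $G$ be the Neumann Green function of $\Gamma$, defined by $\la G,\vp\ra=4\pi\vp|_\Gamma$ for smooth symmetric $\vp$. It is smooth off $\Gamma$, and $\inf G>0$. The function $H=G+4\chi\log s$ solves a Neumann problem with $(1-\Delta)H=O(1/s)$. In the planar variables $y$ it therefore belongs to $W^{2,k}$ for all $k<2$. Sobolev's embedding and rescaled gradient estimates give
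\begin{equation}\label{H}
|H-H(0)|\lesssim s^{7/8},\qquad |\nabla H|\lesssim s^{-1/8}.
\end{equation}

For small $\ell>0$ we set $L=\log\frac1\ell$ and
\[
U_\ell=-2\log(\ell^2+s^2),\qquad f_\ell=-\Delta_yU_\ell=\frac{8\ell^2}{(\ell^2+s^2)^2},\qquad
W_\ell=\chi U_\ell+H,\qquad Z_\ell=\ell\pa_\ell W_\ell=-\frac{4\chi\ell^2}{\ell^2+s^2}.
\]
The integral of $f_\ell$ over the half plane is $4\pi$. We shall work with
\[
J(v)=\frac12\|v\|^2-4\pi\log\io e^v,\qquad P_v=\frac{4\pi e^v}{\io e^v},\qquad J'(v)\vp=\la v,\vp\ra-\io P_v\vp .
\]
Write $P_\ell=P_{W_\ell}$ and $h=H-H(0)+\log b$. By \eqref{H},
\begin{equation}\label{Pl}
bP_\ell=c_\ell f_\ell e^h\ \mbox{ for }s\le\rho,\qquad c_\ell=1+O(\ell^{7/8}),\qquad P_\ell\asymp\frac{\ell^2}{(\ell+s)^4}\ \mbox{ in }\Om ,
\end{equation}
where $c_\ell$ is a constant.

Let $r_i=2^i\ell$, and choose $n$ with $\rho/2<r_n\le\rho$. The tube $\cN$ is covered by the overlapping sets
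\[
A_0=\{s<r_1\},\qquad A_i=\{r_{i-1}<s<r_{i+1}\}\quad(0<i<n),\qquad A_n=\{r_{n-1}<s<4\rho\}.
\]
Denote by $\vp_i$ the mean of $\vp$ over $A_i$ with respect to $dy$, and put $\bar\vp=\frac1{4\pi}\io P_\ell\vp$. The planar inequalities of Poincar\'e and Trudinger are scale invariant. Together with the Cauchy--Schwarz inequality they give, for each $k\ge1$,
\begin{equation}\label{dyad}
|\vp_{i+1}-\vp_i|+|\vp_n|\lesssim\|\vp\|,\qquad |\vp_i-\vp_0|\lesssim\sqrt i\,\|\vp\|,\qquad r_i^{-2}\int_{A_i}e^{k|\vp-\vp_i|/\|\vp\|}dy\lesssim1 .
\end{equation}
Since $\int_{A_i}P_\ell\lesssim4^{-i}$, it follows that
\begin{equation}\label{mean}
|\bar\vp-\vp_0|\lesssim\|\vp\|,\qquad |\bar\vp|\lesssim\sqrt L\,\|\vp\| .
\end{equation}

The next lemma is the only place where the curvature enters. Its proof is given in the Appendix.

\begin{lem}\label{lem:exp}
Let $\sigma=8\pi(\kappa+2\gamma)$. For all small $\ell$ and all symmetric $\vp\in H^1(\Om)$ we have
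\begin{gather}
|J'(W_\ell)\vp|+\Big|\la Z_\ell,\vp\ra-\io P_\ell(\vp-\bar\vp)Z_\ell\Big|\lesssim\ell^{3/4}\|\vp\|,\label{e1}\\
J'(W_\ell)Z_\ell=\sigma\ell+O(\ell^{3/2}),\qquad J(W_\ell)=J_\infty+\sigma\ell+O(\ell^{3/2}),\label{e2}\\
\io P_\ell(\vp-\bar\vp)^2\le\frac12\|\vp\|^2\qquad\mbox{if }\la\vp,Z_\ell\ra=0,\label{e3}
\end{gather}
where $J_\infty\in\R$ is a constant.
\end{lem}

We say that $v$ is \emph{admissible} if
\begin{equation}\label{adm}
v=W_\ell+\phi,\qquad \ell\le\delta,\qquad\|\phi\|\le\delta,\qquad\la\phi,Z_\ell\ra=0,\qquad|v|\le K\ \mbox{ in }\Om_{2\rho}.
\end{equation}
Here $\delta>0$ is small in terms of $\Om$ and $K$. None of the constants below depends on $\delta$.

\begin{lem}\label{lem:J}
If $v$ is admissible, then
\begin{gather}
J(v)-J_\infty\asymp\ell+\|\phi\|^2,\qquad \log\io e^v\asymp L,\qquad \|P_v-P_\ell\|_1\lesssim\|\phi\|+\ell^{3/2},\label{J1}\\
\|\phi\|^2\lesssim|J'(v)\phi|+\ell^{3/2},\qquad \ell\lesssim|J'(v)Z_\ell|+\|\phi\|^2 .\label{J2}
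\end{gather}
\end{lem}

\begin{proof}
Put $\tilde\phi=\phi-\bar\phi$ and $V=\io P_\ell\tilde\phi^2$. By \eqref{dyad} and \eqref{mean},
\[
\int_\cN P_\ell\,e^{2|\tilde\phi|/\|\phi\|}\lesssim\sum_i4^{-i}e^{C\sqrt i}\lesssim1 .
\]
Outside $\cN$ we have $P_\ell\lesssim\ell^2$ and $|\tilde\phi|\lesssim\sqrt L$. Hence
\[
\io P_\ell|\tilde\phi|^ke^{|\tilde\phi|}\lesssim\|\phi\|^k+\ell^{3/2}\qquad(k=1,2,3).
\]
Therefore $P_v=P_\ell e^{\tilde\phi}/M$, where
\[
M=\frac1{4\pi}\io P_\ell e^{\tilde\phi}=1+\frac V{8\pi}+O(\|\phi\|^3+\ell^{3/2}).
\]
This gives the bound for $P_v-P_\ell$, and $\log\io e^v=2L+O(\sqrt L)$. Taylor's formula also gives
\begin{align*}
J(v)&=J(W_\ell)+J'(W_\ell)\phi+\tfrac12(\|\phi\|^2-V)+O(\|\phi\|^3+\ell^{3/2}),\\
J'(v)\phi&=J'(W_\ell)\phi+\|\phi\|^2-V+O(\|\phi\|^3+\ell^{3/2}),\\
J'(v)Z_\ell&=J'(W_\ell)Z_\ell+\la\phi,Z_\ell\ra-\io P_\ell\tilde\phi Z_\ell+O(\|\phi\|^2+\ell^{3/2}).
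\end{align*}
The remaining claims follow from Lemma \ref{lem:exp}, because $\sigma>0$ and $\delta$ is small.
\end{proof}

We need some information on $P=P_v$ for admissible $v$. Put $p_i=\ell^2r_i^{-4}e^{\phi_i-\phi_0}$. Then $P\asymp p_ie^{\phi-\phi_i}$ in $A_i$, and $P\asymp p_n$ in $\Om_{2\rho}$. By \eqref{dyad}, for each $k\ge1$,
\begin{equation}\label{pi}
\frac1{32}\le\frac{p_{i+1}}{p_i}\le\frac18,\qquad \ell^3\lesssim p_i\lesssim2^{i/8}\ell^2r_i^{-4},\qquad
r_i^{-2}\int_{A_i}\Big(\frac P{p_i}+\frac{p_i}P\Big)^kdy\lesssim1 .
\end{equation}
Summing over $i$ we obtain, for $\ell\le r\le\rho$ and $k<\infty$,
\begin{equation}\label{Pint}
\begin{gathered}
\int_{\Om_r}P\lesssim\Big(\frac\ell r\Big)^{15/8},\qquad \io Ps^{7/2}+\|Ps^{5/2}\|_2\lesssim\ell^{3/2},\\
\|P\|_{L^2(\Om_{\sqrt\ell})}\lesssim1,\qquad\|P\|_k\lesssim\ell^{-2},\qquad\io P^{-1}\lesssim\ell^{-3}.
\end{gathered}
\end{equation}

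For a positive function $u$ of mass $m\le4\pi$ we define the relative entropy
\[
E=\io u\log\frac{4\pi u}{mP}\ge0 .
\]
Young's inequality $u\psi\le u\log(u/Q)-u+Qe^\psi$, with $Q=\frac m{4\pi}P$, shows that
\begin{equation}\label{young}
\io u\psi\le E+\io P(e^\psi-1)\qquad\mbox{for all }\psi\ge0 .
\end{equation}

In the rest of this section, $(u,v)\in C^2(\overline\Om)^2$ is a pair such that
\begin{equation}\label{pair}
v\mbox{ is admissible},\quad\pa_\nu v=0,\quad u>0,\quad\io u=4\pi,\quad u\le1\mbox{ in }\Om_{2\rho},\quad E\le1 .
\end{equation}
We put $w=\Delta v-v+u$ and
\[
D=\io u|\nabla(\log u-v)|^2+\io w^2,\qquad \mu=\int_{\{s>\ell^{1/8}\}}u,\qquad I=\io u\,\Theta,\qquad\mbox{where }\Theta=e^{-7G/8}\asymp s^{7/2}.
\]
Thus $D$ is the dissipation, while $\mu$ and $I$ measure the mass which has not yet reached $\Gamma$. By \eqref{Pint}, the integral of $P$ over $\{s>\ell^{1/8}\}$ is $O(\ell^{3/2})$. Using \eqref{young} with $\psi=\frac L4\mathbf 1_{\{s>\ell^{1/8}\}}$ and with $\psi=\Theta$, we find
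\begin{equation}\label{muI}
L\mu\lesssim1,\qquad I\lesssim E+\ell^{3/2}.
\end{equation}

\begin{lem}\label{lem:split}
Assume \eqref{pair}. Then $\sqrt u=z_0\sqrt P+g$, where $z_0>0$ is a constant, and for each $k<\infty$
\begin{equation}\label{g}
z_0^2\lesssim1+D,\qquad \|g\|_2^2\lesssim D,\qquad r_i^{-2}\int_{A_i}|g|^kdy\lesssim D^{k/2}\quad(0\le i\le n).
\end{equation}
Moreover,
\begin{equation}\label{uw}
\|us^{5/2}\|_{L^2(\cN)}\lesssim D+\ell^{3/2},
\end{equation}
and if $D\le1$, then
\begin{equation}\label{uk}
\|u\|_k\lesssim\ell^{-2},\qquad\|u\|_{L^2(\Om_{\sqrt\ell})}\lesssim1 .
\end{equation}
\end{lem}

\begin{proof}
The function $z=\sqrt{u/P}$ satisfies $4\io P|\nabla z|^2\le D$. Given $k$, choose $q\in(1,2)$ with $\frac{2q}{2-q}\ge k$. By the Sobolev--Poincar\'e inequality, H\"older's inequality and \eqref{pi},
\[
\Big(r_i^{-2}\int_{A_i}|z-z_i|^kdy\Big)^{1/k}\lesssim r_i\Big(r_i^{-2}\int_{A_i}|\nabla z|^qdy\Big)^{1/q}\lesssim\sqrt{D/p_i}.
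\]
Consecutive sets $A_i$ overlap, so $|z_{i+1}-z_i|\lesssim\sqrt{D/p_{i+1}}$. As $p_i$ decreases geometrically, $|z_i-z_0|\lesssim\sqrt{D/p_i}$. With $g=\sqrt P\,(z-z_0)$, the last estimate in \eqref{g} now follows from H\"older's inequality and \eqref{pi}.

The set $\Om_{2\rho}$ is a connected Lipschitz domain which overlaps $A_n$, and $P\asymp p_n$ there. Poincar\'e's inequality therefore gives $\|g\|_{L^2(\Om_{2\rho})}^2\lesssim D$. Hence $\|g\|_2^2\lesssim D$, and the bound for $z_0$ follows from $\io u=\io P$. Finally, \eqref{uw} and \eqref{uk} follow from $u\le2z_0^2P+2g^2$ and \eqref{Pint}, since $u\le1$ outside $\cN$.
\end{proof}

Next we show that the residual mass is small in terms of the scale $\ell$.

\begin{lem}\label{lem:poh}
Assume \eqref{pair} and $D\le1$. Then $\mu\lesssim\ell^{1/8}$.
\end{lem}

\begin{proof}
Let $u_1=u\mathbf 1_{\{s<\sqrt\ell\}}$ and $m_1=\io u_1$. By \eqref{uk}, $\|u-u_1\|_2\lesssim1$. Together with \eqref{muI} this gives
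\[
\mu\le4\pi-m_1\lesssim L^{-1}+\ell^{1/8},
\]
so that $m_1\ge1$. Put $r=\ell^{1/4}$ and $A=\{r<s<2r\}$. We claim that
\begin{equation}\label{neck}
\Big\|\nabla_yv+\frac{m_1}\pi\frac y{s^2}\Big\|_{L^2(A,dy)}\lesssim\ell^{1/8}.
\end{equation}
With the Neumann resolvent, write $v=\frac{m_1}{4\pi}G+v_1+v_2$, where
\[
v_1=(1-\Delta)^{-1}u_1-\frac{m_1}{4\pi}G,\qquad v_2=(1-\Delta)^{-1}(u-u_1-w).
\]
The function $v_2$ is bounded in $H^2$, so $\nabla_yv_2$ is bounded in $L^4$. By this and \eqref{H}, the gradients of $v_2$ and $H$ are $O(r^{1/2})$ in $L^2(A)$.

To estimate $v_1$, let $\Phi$ be a vector field supported in $A$ which respects the symmetry and has $\|\Phi\|_2\le1$. Define $\vp$ by $\la\vp,\psi\ra=\io\Phi\cdot\nabla\psi$ for all $\psi$. Then $\|\vp\|\le1$, and $\vp$ solves the homogeneous Neumann problem in $\{s<r\}$. Thus $|\nabla\vp|\lesssim1/r$ in $\{s<r/2\}$, and
\[
\Big|\io\Phi\cdot\nabla v_1\Big|=\Big|\io u_1(\vp-\vp(0))\Big|\lesssim\sqrt\ell/r=\ell^{1/4}.
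\]
This proves \eqref{neck}.

We now use a Pohozaev identity. Let $\eta=\chi(\rho s/r)$, $X=\eta y$ and $j=u\nabla_yv-\nabla_yu$. Multiply the equation $-\nabla_y\cdot(a\nabla_yv)=b(u-v-w)$ by $X\cdot\nabla_yv$ and integrate. There are no boundary terms, because $X_2=0$ and $\pa_{y_2}v=0$ on $y_2=0$. With $v_s$ and $v_\tau$ denoting the radial and angular components of $\nabla_yv$, we obtain
\begin{align*}
&\frac12\int a\,s\eta'(v_s^2-v_\tau^2)\,dy-\frac12\int|\nabla v|^2X\cdot\nabla a\,dy\\
&\qquad=\int bX\cdot j\,dy-\int u\,\nabla\cdot(bX)\,dy-\int b(v+w)X\cdot\nabla v\,dy .
\end{align*}
We have $|X|\le2r$, $\|v\|^2\lesssim L$ and $\int|j|\,dy\lesssim\sqrt D$. The mass of $u$ in $\{\sqrt\ell\le s<2r\}$ is $O(r)$. Hence
\[
\frac12\int_As|\eta'|(v_s^2-v_\tau^2)\,dy=2m_1+O(rL).
\]
By \eqref{neck}, the left-hand side equals $\frac{m_1^2}{2\pi}+O(\ell^{1/8})$. So $m_1(4\pi-m_1)\lesssim\ell^{1/8}$, and the lemma follows.
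\end{proof}

We can now prove the inequality on which the decay of the energy rests.

\begin{lem}\label{lem:loj}
If \eqref{pair} holds, then $\ell+\|\phi\|^2+E\lesssim D+I^{4/5}$.
\end{lem}

\begin{proof}
We may assume that $D\le1$. Let $\beta=\|u-P\|_1$. Since $u$ and $P$ have equal mass, $\beta\le2\|u-z_0^2P\|_1$. By \eqref{g} and \eqref{pi},
\[
\int_{\{s\le\ell^{1/8}\}}\big(\sqrt P\,|g|+g^2\big)\lesssim\sqrt D\sum_ir_i^2\sqrt{p_i}+\ell^{1/4}D\lesssim\ell^{7/8}\sqrt D+\ell^{1/4}D\lesssim\ell^{3/2}+\ell^{1/4}D .
\]
The set $\{s>\ell^{1/8}\}$ contributes at most $\mu+O(\ell^{3/2})$ to $\|u-z_0^2P\|_1$, and $\mu\lesssim D+\ell^{3/2}$ by \eqref{g}. In view of \eqref{muI}, we have shown that
\begin{equation}\label{beta}
\beta\lesssim\mu+\ell^{1/4}D+\ell^{3/2}\lesssim D+\ell^{3/2},\qquad L\beta\lesssim1 .
\end{equation}

We first estimate $\phi$ and $\ell$, starting from the identity
\[
J'(v)\vp=\io(u-P-w)\vp .
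\]
Trudinger's inequality gives $\|\phi\|_{L^k(\cN)}\le C\sqrt k\,\|\phi\|$ for all $k\ge2$, with $C$ independent of $k$. We take $k=L$. Since $\|u-P\|_2\lesssim\ell^{-2}$ and $\ell^{-1/L}=e$, interpolation gives
\[
\|u-P\|_{k/(k-1)}\le\beta^{1-2/L}\|u-P\|_2^{2/L}\lesssim\beta+\ell^2 .
\]
Outside $\cN$ the function $u-P$ is bounded, so its $L^2$ norm there is $O(\sqrt\beta)$. Therefore, by \eqref{beta},
\[
|J'(v)\phi|\lesssim\big(\sqrt L(\beta+\ell^2)+\sqrt\beta+\sqrt D\big)\|\phi\|\lesssim(\sqrt D+\ell^{3/4})\|\phi\| .
\]
Also $|J'(v)Z_\ell|\lesssim\beta+\ell\sqrt D$, because $|Z_\ell|\le4$ and $\|Z_\ell\|_2\lesssim\ell$. Now \eqref{J2} yields $\ell+\|\phi\|^2\lesssim D+\ell^{3/2}$. As $\delta$ is small,
\begin{equation}\label{lD}
\ell+\|\phi\|^2\lesssim D .
\end{equation}

It remains to estimate $E$. For $\xi>0$ we have
\[
\xi\log\xi-\xi+1\le|\xi-1|(1+\log^+\xi),\qquad \log^+\xi\le20L+2\ell^{10}\sqrt\xi .
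\]
Applying this with $\xi=u/P$, and using \eqref{Pint}, \eqref{uk}, \eqref{beta} and \eqref{lD}, we get
\[
E\lesssim L\beta+\ell^{10}\|u\|_3^{3/2}\|P^{-1}\|_1^{1/2}\lesssim L\beta+\ell^5\lesssim L\mu+D .
\]
Split the integral defining $\mu$ at $s=L^{-1/2}$. By \eqref{g}, the inner part is $O(\ell^{3/2}+D/L)$. The outer part is $O(L^{7/4}I)$. Thus $E\lesssim D+L^3I$. Finally, Lemma \ref{lem:poh} gives $I\lesssim\mu+\ell^{7/16}\lesssim\ell^{1/8}$. Hence $L\le8\log(C/I)$, and $L^3I\lesssim I^{4/5}$.
\end{proof}

\section{Preliminaries for the Keller-Segel model}

We recall the local theory and the energy identity; see \cite[Lemma 3.1]{BBTW} and \cite{NSY}. Symmetry is preserved by uniqueness. With $m=\io u$, the free energy is
\begin{equation}\label{F}
F(u,v)=\io u\log\frac um-\io uv+\frac12\|v\|^2=J(v)+(4\pi-m)\log\io e^v+E .
\end{equation}

\begin{lem}\label{lem:loc}
For $(u_0,v_0)\in\mathcal X$ with $u_0>0$, system \eqref{sys} has a unique maximal classical solution on $(0,\Tm)$. It is symmetric, $u>0$, $v\ge0$, and $(u,v)$ is continuous on $[0,\Tm)$ with values in $C^0(\overline\Om)\times H^1(\Om)$. If $u$ is bounded on $\Om\times(0,\Tm)$, then $\Tm=\infty$ and $v$ is bounded in $W^{1,\infty}(\Om)$. Moreover,
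\[
\io u=\io u_0,\qquad\io v\le\max\Big\{\io u_0,\io v_0\Big\},\qquad\frac d{dt}F(u,v)=-D ,
\]
where $D=\io u|\nabla(\log u-v)|^2+\io v_t^2$.
\end{lem}

We need two local estimates. The first one is linear, and is used near the axis.

\begin{lem}\label{lem:lin}
Let $0<r<r'<4\rho$ and $T\le\Tm$. Suppose that $u\le K_1$ in $\Om_r\times[0,T)$, and that $\|v_0\|_{W^{1,\infty}(\Om_r)}+\io(u_0+v_0)\le K_1$. Then there is $C=C(\Om,r,r',K_1)$ such that, for all $t<T$,
\[
\|v(\cdot,t)\|_{W^{1,\infty}(\Om_{r'})}\le C,\qquad
\|u(\cdot,t)\|_{L^\infty(\Om_{r'})}\le C\sup_{(t-1)_+\le\tau\le t}\int_{\Om_r}u(\cdot,\tau)+C\,\mathbf 1_{\{t<1\}}\|u_0\|_{L^\infty(\Om_r)} .
\]
\end{lem}

\begin{proof}
In $\Om_r$, the function $v$ solves a heat equation with bounded source and is bounded in $L^1$. Local parabolic regularity up to the Neumann boundary bounds $v$ and $\nabla v$ in $\Om_{(r+r')/2}$. In that set, $u$ solves a linear equation in divergence form with bounded drift and no-flux boundary condition. The second estimate is the local maximum estimate for this equation \cite[Chapter VI]{Lie}.
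\end{proof}

The second estimate uses that the problem is two-dimensional in $\cN$. As in Proposition \ref{prop:cao} with $N=2$, equi-integrability of $u$ is what prevents blow up.

\begin{lem}\label{lem:2d}
Let $A=\{r<s<2\rho\}$ and $A'=\{r'\le s\le\rho\}$ with $0<r<r'<\rho$, or let $A=\{s<2\rho\}$ and $A'=\{s\le\rho\}$. Let $T\le\Tm$, and suppose that
\[
\sup_{t<T}\Big(\int_Au\log(e+u)+\|v\|_{H^1(A)}\Big)+\int_0^T\!\!\io v_t^2+\|u_0\|_{L^\infty(A)}+\|v_0\|_{W^{1,\infty}(A)}\le K_1 .
\]
Then $u\le C$ in $A'\times[0,T)$, where $C$ depends only on $\Om$, $A$, $A'$ and $K_1$.
\end{lem}

\begin{proof}
Let $\zeta=\zeta(s)\in[0,1]$ be a cut-off function for $A$ which equals $1$ near $A'$. Put
\[
X_0=\io\zeta^6u^2,\qquad X_1=\io\zeta^6|\nabla u|^2,\qquad X_2=\io\zeta^6u^3 .
\]
Since $\pa_\nu\zeta=0$ and $-\Delta v\le u-v_t$, we have
\begin{align*}
X_0'+2X_1&=\io u^2(\Delta\zeta^6+\nabla\zeta^6\cdot\nabla v)-\io\zeta^6u^2\Delta v\\
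&\le X_2+CX_2^{2/3}+C\|\zeta^5u^2\|_2+\|v_t\|_2\|\zeta^6u^2\|_2 .
\end{align*}
The planar Sobolev inequality $\|\vp\|_2\le C\|\nabla\vp\|_1$ holds for symmetric functions which vanish in $\Om_{2\rho}$. It gives
\[
\|\zeta^5u^2\|_2\le C\big(X_1^{1/2}X_2^{1/3}+X_2^{2/3}\big),\qquad\|\zeta^6u^2\|_2\le CX_0^{1/2}\big(X_1^{1/2}+X_2^{1/3}\big).
\]
Consequently,
\[
X_0'+X_0+X_1\le C(X_2+1)+C\|v_t\|_2^2X_0 .
\]
The same inequality, applied to $\zeta^3(u-k)_+^{3/2}$ with $k>1$, yields
\[
X_2\le CX_1\int_{A\cap\{u>k\}}u+CX_2^{2/3}+Ck^3\le\frac C{\log k}X_1+\frac12X_2+Ck^3 .
\]
Choosing $k$ large, we obtain $X_0'+X_0\le C+C\|v_t\|_2^2X_0$. By Gronwall's lemma, $X_0$ is bounded independently of $T$.

So $u$ is bounded in $L^\infty_tL^2_y$ near $A'$. Local regularity for the planar equation $bv_t=\nabla_y\cdot(a\nabla_yv)-bv+bu$ then bounds $\nabla v$ in $L^\infty_tL^4_y$ near $A'$. This drift is subcritical in two dimensions, and the local maximum estimate for the equation of $u$ completes the proof.
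\end{proof}

\section{Global existence}\label{sec:global}

For $\ep\in(0,1)$, let $\cU$ be the set of all $(u_0,v_0)\in\mathcal X$ such that $u_0>0$ in $\overline\Om$ and
\begin{equation}\label{U}
\begin{gathered}
F(u_0,v_0)<J_\infty+\ep,\qquad\|v_0-W_\ell\|<\ep\ \mbox{ for some }\ell<\ep,\\
\|u_0\|_{L^\infty(\Om_{\rho/8})}<\ep,\qquad\|v_0-G\|_{W^{1,\infty}(\Om_{\rho/8})}<1 .
\end{gathered}
\end{equation}
This set is relatively open in $\mathcal X$. To see that it contains data of mass $4\pi$, take $\ell$ so small that $W_\ell>0$. Choose a smooth symmetric $v_0$ which equals $W_\ell$ in $\Om_{\rho/8}$ and is close to $W_\ell$ in $H^1\cap L^\infty$, and put $u_0=P_{v_0}$. Then $F(u_0,v_0)=J(v_0)$, and \eqref{U} follows from \eqref{Pl} and \eqref{e2} if $\ell$ is small. By openness, $\cU$ also contains $(\theta u_0,v_0)$ for all $\theta$ near $1$.

We now fix the constants. For data in $\cU$ of mass at most $4\pi$, Lemma \ref{lem:lin} provides $K=K(\Om)$ such that $|v|\le K$ in $\Om_{2\rho}$ as long as $u\le1$ in $\Om_\rho$. We use this $K$ in \eqref{adm}. Then we choose $\delta$ small, and finally $\ep$ small in terms of $\delta$. Along a solution we write
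\[
Y(t)=F(u(\cdot,t),v(\cdot,t))-J_\infty .
\]

\begin{lem}\label{lem:trap}
Let $(u_0,v_0)\in\cU$ and $m=\io u_0\le4\pi$. Then for all $t\in[0,\Tm)$ the function $v(\cdot,t)$ is admissible, with some $\ell=\ell(t)$ and $\phi=\phi(t)$, and
\begin{equation}\label{Y}
Y\asymp\ell+\|\phi\|^2+E+(4\pi-m)L,\qquad Y\le\ep,\qquad\int_0^{\Tm}D\,dt\le\ep .
\end{equation}
Moreover, $u\le1$ and $|\nabla v|\lesssim1$ in $\Om_\rho$, and
\begin{equation}\label{far}
\|u(\cdot,t)\|_{L^\infty(\Om_\rho)}\lesssim Y(t-1)\qquad\mbox{if }t\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Let $T\in(0,\Tm]$ be maximal such that, for each $t<T$,
\begin{equation}\label{boot}
u\le1\ \mbox{ in }\Om_\rho,\qquad\|v-W_{\ell'}\|\le\delta\ \mbox{ for some }\ell'\le\delta/4 .
\end{equation}
There is $c>0$ such that $\|W_{\ell_1}-W_{\ell_2}\|\ge c$ whenever $2\ell_1\le\ell_2\le\delta$, as is seen by comparing the gradients on $\{\ell_1<s<2\ell_1\}$. So for $t<T$ the minimum of $\ell\mapsto\|v-W_\ell\|$ over $[\ell'/4,4\ell']$ is attained at an interior point $\ell$. At this point $\la v-W_\ell,Z_\ell\ra=0$, and hence $v$ is admissible. Now \eqref{F}, \eqref{J1} and $Y'=-D$ give \eqref{Y} on $[0,T)$.

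Next we improve the bound for $u$. We have
\[
\log(e+u)\le\log(e+u/P)+\log(e+P),\qquad \xi\log(e+\xi)\le\xi\log\xi+e\quad(\xi>0).
\]
Together with \eqref{young}, this shows that for every symmetric $A\subset\cN$
\begin{equation}\label{LlogL}
\int_Au\log(e+u)\lesssim1+\int_AP^2 .
\end{equation}
For $A=\{\rho/8<s<2\rho\}$, the right-hand side is bounded by \eqref{Pint}, and so is $\|v\|_{H^1(A)}$ by \eqref{adm}. Lemma \ref{lem:2d} and \eqref{boot} then show that $u\lesssim1$ in $\Om_{\rho/4}\times[0,T)$. On the other hand, \eqref{young} and \eqref{Pint} give
\[
\int_{\Om_{\rho/4}}u\lesssim E+\ell^{3/2}\lesssim Y .
\]
As $Y$ is nonincreasing, Lemma \ref{lem:lin} yields $|\nabla v|\lesssim1$ and $u\lesssim\ep$ in $\Om_\rho\times[0,T)$, as well as \eqref{far} for $t<T$.

Thus $\ell+\|\phi\|^2+\|u\|_{L^\infty(\Om_\rho)}\lesssim\ep$ on $[0,T)$. If $\ep$ is small, this is strictly better than \eqref{boot}. By continuity, $T=\Tm$.
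\end{proof}

\begin{lem}\label{lem:glob}
In the situation of Lemma \ref{lem:trap} we have $\Tm=\infty$. If $m<4\pi$, the solution is bounded. If $m=4\pi$, then there is $c_0>0$, depending on $u_0$, such that
\begin{equation}\label{res}
\mu(t)\ge c_0e^{-Ct}\qquad\mbox{for all }t>0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\ell$ is bounded away from zero on $[0,\Tm)$. Then $\|v\|$ and $\|P\|_2$ are bounded. By \eqref{LlogL} and Lemma \ref{lem:2d} with $A=\{s<2\rho\}$, $u$ is bounded in $\{s\le\rho\}$, and hence in $\Om$. By Lemma \ref{lem:loc}, the solution is then global and bounded. For $m<4\pi$ this argument applies, since $(4\pi-m)L\lesssim1$ by \eqref{Y}.

Let $m=4\pi$. Fix a ball $B_r(x_0)$ with closure in $\Om_\rho$, and let $\zeta=(r^2-|x-x_0|^2)_+^3$; this function need not be symmetric. Since $\nabla v$ is bounded in $\Om_\rho$, we have $\Delta\zeta+\nabla v\cdot\nabla\zeta\ge-C\zeta$. Indeed, near the boundary of the ball $\Delta\zeta$ is positive and dominates $|\nabla\zeta|$, and in the rest of the ball $\zeta$ is bounded from below. Hence
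\[
\frac d{dt}\io u\zeta\ge-C\io u\zeta ,
\]
which gives \eqref{res} for $t<\Tm$. By Lemma \ref{lem:trap}, \eqref{pair} holds for all $t\in(0,\Tm)$, so \eqref{muI} shows that $L\lesssim e^{Ct}/c_0$. If $\Tm$ were finite, $\ell$ would be bounded away from zero, and the first part of the proof would give a contradiction.
\end{proof}

\section{Blow up behavior}

In this section $(u_0,v_0)\in\cU$ and $\io u_0=4\pi$. The results of Section \ref{sec:ineq} then apply at each $t>0$, with $w=v_t$. We first show that the cells which are far from $\Gamma$ drift towards it.

\begin{lem}\label{lem:I}
There are $c,C>0$ such that
\[
I'(t)\le-cI(t)+C\sqrt{Y(t)}\,D(t)+CY(t-1)^{3/2}\qquad\mbox{for all }t\ge1 .
\]
\end{lem}

\begin{proof}
By \eqref{H}, $|\nabla G|\lesssim1/s$. So $\Theta=e^{-7G/8}$ belongs to $C^1(\overline\Om)$, with $|\nabla\Theta|\lesssim s^{5/2}$, $\pa_\nu\Theta=0$ and bounded Laplacian. Since $\Delta G=G$ in $\Om$ and $\inf G>0$,
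\[
\Delta\Theta+\nabla G\cdot\nabla\Theta=-\Big(\frac7{64}|\nabla G|^2+\frac78G\Big)\Theta\le-c\,\Theta .
\]
Therefore
\[
I'=\io u(\Delta\Theta+\nabla v\cdot\nabla\Theta)\le-cI+C\io us^{5/2}\big(|\nabla(W_\ell-G)|+|\nabla\phi|\big).
\]
As $W_\ell-G=-2\chi\log(1+\ell^2/s^2)$, we have $s^{5/2}|\nabla(W_\ell-G)|\lesssim\ell^{3/2}$ pointwise. By \eqref{uw} and \eqref{far},
\[
\io us^{5/2}|\nabla\phi|\lesssim\|\phi\|\big(D+\ell^{3/2}+Y(t-1)\big).
\]
The claim follows because $\ell+\|\phi\|^2\lesssim Y(t)\le Y(t-1)$.
\end{proof}

\begin{lem}\label{lem:decay}
If $\ep$ is small, there is $\lambda_0>0$ such that $Y(t)\le e^{-\lambda_0t}$ for all $t\ge0$.
\end{lem}

\begin{proof}
Recall that $Y'=-D$. By Lemma \ref{lem:loj} and \eqref{Y}, $Y\lesssim D+I^{4/5}$. Put $Q=I+C_1Y^{3/2}$, with $C_1$ so large that the derivative of the second term absorbs $C\sqrt YD$ in Lemma \ref{lem:I}. For some $c>0$ and all $t\ge1$ we then have
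\[
Y'\le-cY+CQ^{4/5},\qquad Q'\le-cQ+CY(t-1)^{3/2}.
\]
Also $Y(1)+Q(1)\lesssim\ep$, by \eqref{muI} and \eqref{Y}. The constants do not depend on $\ep$.

Let $\lambda_0=c/2$, and suppose that $Y(t)\le\ep^{3/4}e^{-\lambda_0t}$ on $[0,T]$. For small $\ep$ this is true when $T=1$. On $[1,T]$, the second differential inequality gives
\[
Q(t)\lesssim(\ep+\ep^{9/8})e^{-3\lambda_0t/2},
\]
and then the first one gives $Y(t)\lesssim\ep^{4/5}e^{-6\lambda_0t/5}$. For small $\ep$, this implies $Y(t)\le\frac12\ep^{3/4}e^{-\lambda_0t}$ on $[1,T]$. By continuity, the assumed bound holds for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i), and the global existence in (ii), are contained in Lemma \ref{lem:glob}. Let the mass be critical. The Csisz\'ar--Kullback inequality gives $\|u-P\|_1\lesssim\sqrt E$. We have $d=s(1+O(s))$ in $\cN$, and $d$ is bounded from below outside $\cN$. Hence \eqref{J1} and \eqref{Pl} give
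\[
\Big\|u-\frac{8\ell^2}{(\ell^2+d^2)^2}\Big\|_1\lesssim\sqrt E+\|\phi\|+\ell^{3/4}\lesssim\sqrt Y .
\]
As $\ell\lesssim Y$, Lemma \ref{lem:decay} proves \eqref{profile} with $\lambda=\lambda_0/2$.

For fixed $r>0$ and $A=\{r<s<2\rho\}$, the norms $\|P\|_{L^2(A)}$ and $\|v\|_{H^1(A)}$ are bounded uniformly in time, by \eqref{Pint} and \eqref{adm}. So \eqref{LlogL} and Lemma \ref{lem:2d} show that $u$ is bounded away from $\Gamma$.

By \eqref{profile}, for large $t$ a fixed positive amount of mass lies in $\{d<\ell(t)\}$. This set has measure $O(\ell^2)$, so H\"older's inequality gives $\|u\|_p\gtrsim\ell^{-2+2/p}$. This is the lower bound in (iii), and it shows that $u$ blows up in infinite time.

Finally, the set of times at which $D>1$ has measure at most $\ep$, by \eqref{Y}. At all other times, Lemma \ref{lem:poh} and \eqref{res} give $\ell^{1/8}\gtrsim c_0e^{-Ct}$. The upper bound in (iii) now follows from \eqref{uk}.
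\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ball}]
For the ball we have $\kappa+2\gamma=(2N-3)/R>0$ and $|\Gamma|=|S^{N-2}|R^{N-2}$.
\end{proof}

\begin{remark}
Apart from its invariance under the flow, the symmetry was used only through \eqref{coord}, \eqref{ab} and the evenness in $y_1$. The proof therefore also applies in the ball $B_R\subset\R^k\times\R^k$, $k\ge2$, to functions of $(|x^1|,|x^2|)$ which are invariant under the exchange of $x^1$ and $x^2$. Here $\Gamma=\{|x^1|=|x^2|=R/\sqrt2\}$ and $a=(2|x^1||x^2|/R^2)^{k-1}$, so again $\kappa=1/R$ and $\gamma=(N-2)/R$. In the four-dimensional ball, for instance, infinite time blow up occurs both on an equator, with mass $16\pi^2R^2$, and on a Clifford torus, with mass $8\pi^3R^2$.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
We omit the index $\ell$ on $U$, $f$, $W$ and $Z$, and put
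\[
\xi=\ell\pa_\ell U=-\frac{4\ell^2}{\ell^2+s^2}.
\]
Then $Z=\chi\xi$ and $-\Delta_y\xi=\ell\pa_\ell f=f(\xi+2)$. The integral of $f(\xi+2)$ over the half plane vanishes.

\smallskip
\emph{Proof of \eqref{e1}.} By density we may assume that $\vp$ is smooth. Write $W=G+\chi\psi$ with $\psi=U+4\log s$. We have
\[
\int\nabla\psi\cdot\nabla(\chi\vp)\,dy=\int\chi f\vp\,dy-4\pi\vp(0),
\]
and the functions $s\nabla\psi$, $\psi$, $s\nabla\xi$ and $\xi$ are $O(\ell)$ in $L^2(dy)$. Since $a-1=O(s)$, it follows that
\[
\la W,\vp\ra=\int\chi f\vp\,dy+O(\ell\|\vp\|),\qquad\la Z,\vp\ra=\int\chi f(\xi+2)\vp\,dy+O(\ell\|\vp\|).
\]
By \eqref{H} and \eqref{Pl}, $|f-bP_\ell|\lesssim(\ell+s)^{7/8}f$ for $s\le\rho$. This function is $O(\ell^{3/4})$ in $L^{16/15}(dy)$, while $\|\vp\|_{L^{16}(\cN)}\lesssim\|\vp\|$. For $s>\rho$, both $f$ and $P_\ell$ are $O(\ell^2)$. Hence
\[
\la W,\vp\ra=\io P_\ell\vp+O(\ell^{3/4}\|\vp\|),\qquad\la Z,\vp\ra=\io P_\ell(Z+2)\vp+O(\ell^{3/4}\|\vp\|).
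\]
Moreover $\io P_\ell(Z+2)=O(\ell^{7/8})$. By \eqref{mean} we may thus replace $\vp$ by $\vp-\bar\vp$ in the last integral. As $\io P_\ell(\vp-\bar\vp)=0$, this proves \eqref{e1}.

\smallskip
\emph{Proof of \eqref{e2}.} Let $B=\{|y|<\rho,\ y_2>0\}$. Using
\[
\int_0^\infty\frac{r^3\,dr}{(1+r^2)^3}=\frac14,\qquad\int_0^\infty\frac{r^4\,dr}{(1+r^2)^3}=\frac{3\pi}{16},\qquad\int_0^\infty\frac{r^2\,dr}{(1+r^2)^2}=\frac\pi4,
\]
and $\nabla U\cdot\nabla\xi=-32\ell^2s^2(\ell^2+s^2)^{-3}$, we find, up to errors $O(\ell^2)$,
\[
\int_B\nabla U\cdot\nabla\xi\,dy=-8\pi,\qquad\int_By_2\nabla U\cdot\nabla\xi\,dy=-12\pi\ell,\qquad\int_By_2f(\xi+2)\,dy=4\pi\ell .
\]
Put $S=\int_B(H-H(0))f(\xi+2)\,dy$. An integration by parts gives $\int_B\nabla H\cdot\nabla\xi\,dy=S+O(\ell^2)$. By \eqref{H},
\[
\io|WZ|+\int_B\big(s^2|\nabla U|+s|\nabla H|\big)|\nabla\xi|\,dy\lesssim\ell^{15/8}.
\]
Therefore \eqref{ab} yields
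\[
\la W,Z\ra=-8\pi+12\pi\gamma\ell+S+O(\ell^{15/8}).
\]
On the other hand, $e^h=1+H-H(0)-(\gamma+2\kappa)y_2+O(s^{7/4})$, so \eqref{Pl} gives
\[
\io P_\ell Z=-8\pi+c_\ell\int_Bfe^h(\xi+2)\,dy+O(\ell^2)=-8\pi+S-4\pi(\gamma+2\kappa)\ell+O(\ell^{7/4}).
\]
Subtracting, we obtain
\[
J'(W)Z=8\pi(\kappa+2\gamma)\ell+O(\ell^{7/4}).
\]
Since $\ell\frac d{d\ell}J(W_\ell)=J'(W)Z$, an integration in $\ell$ gives the second part of \eqref{e2}.

\smallskip
\emph{Proof of \eqref{e3}.} Suppose that the inequality fails along a sequence $\ell_k\to0$, for functions $\vp^k$ with $\|\vp^k\|=1$. By \eqref{dyad} and \eqref{mean}, the functions $\vp^k(\ell_ky)-\overline{\vp^k}$ are bounded in $H^1$ on bounded subsets of the half plane. A subsequence converges, weakly in $H^1$ and strongly in $L^2$ on such sets, to a function $\psi$ which is even in $y_1$ and satisfies $\int|\nabla\psi|^2dy\le1$.

The same estimates show that the set $\{s>r_i\}$ contributes at most $C\sum_{j\ge i}(1+j)4^{-j}+C\ell_k^2\log\frac1{\ell_k}$ to the left-hand side of \eqref{e3}. So we may pass to the limit, and with \eqref{e1} we find
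\[
\int f_1\psi^2dy\ge\frac12,\qquad\int f_1\psi\,dy=\int\frac{f_1\psi}{1+|y|^2}\,dy=0 .
\]
Extend $\psi$ evenly in $y_2$ and regard it, by stereographic projection, as an element of $H^1(S^2)$. The area element of the sphere is $\frac12f_1dy$. By its evenness in $y_1$ and $y_2$ and the two identities above, $\psi$ is orthogonal to all spherical harmonics of degree $0$ and $1$. The next eigenvalue of the Laplacian on $S^2$ is $6$. Hence, on the half plane,
\[
\int f_1\psi^2dy\le\frac13\int|\nabla\psi|^2dy\le\frac13 ,
\]
which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AP} O. Agudelo and A. Pistoia, Boundary concentration phenomena for the higher-dimensional Keller-Segel system, arXiv:1603.06445.

\bibitem{BBTW} N. Bellomo, A. Bellouquid, Y. Tao and M. Winkler, Toward a mathematical theory of Keller-Segel models of pattern formation in biological tissues, \emph{Math. Models Methods Appl. Sci.} 25 (2015), 1663--1763.

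\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, \emph{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BHN} P. Biler, W. Hebisch and T. Nadzieja, The Debye system: existence and large time behavior of solutions, \emph{Nonlinear Anal.} 23 (1994), 1189--1209.

\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak-Keller-Segel model in $\R^2$, \emph{Comm. Pure Appl. Math.} 61 (2008), 1449--1481.

\bibitem{BDPM} F. Buseghin, J. D\'avila, M. del Pino and M. Musso, Finite-time blow-up for the three dimensional axially symmetric Keller-Segel system, arXiv:2508.08103.

\bibitem{Cao} X. Cao, An interpolation inequality and its application in the Keller-Segel model, arXiv preprint, 2017.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang, Conformal deformation of metrics on $S^2$, \emph{J. Differential Geom.} 27 (1988), 259--296.

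\bibitem{CS} B. Choi and G. Seo, Generic singularity formation in two-dimensional Keller-Segel systems, arXiv:2611.14237.

\bibitem{DJLW} W. Ding, J. Jost, J. Li and G. Wang, The differential equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, \emph{Asian J. Math.} 1 (1997), 230--248.

\bibitem{H1} D. Horstmann, Positive residual mass and critical global existence for the two-dimensional Neumann Keller-Segel system, arXiv:2612.46808.

\bibitem{H2} D. Horstmann, Sharp concentration energies and boundary bubbling for even solutions of the Keller-Segel model in chemotaxis with homogeneous Neumann boundary data in two dimensions, arXiv:2612.50457.

\bibitem{HW} D. Horstmann and G. Wang, Blow-up in a chemotaxis model without symmetry assumptions, \emph{European J. Appl. Math.} 12 (2001), 159--177.

\bibitem{HNS} T. Y. Hou, V. T. Nguyen and P. Song, Axisymmetric type II blowup solutions to the three-dimensional Keller-Segel system, arXiv:2502.19775.

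\bibitem{KaS} N. I. Kavallaris and P. Souplet, Grow-up rate and refined asymptotics for a two-dimensional Patlak-Keller-Segel model in a disk, \emph{SIAM J. Math. Anal.} 40 (2009), 1852--1881.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \emph{J. Theoret. Biol.} 26 (1970), 399--415.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MRS} A. Malchiodi, M. Rupflin and B. Sharp, \L ojasiewicz inequalities near simple bubble trees, \emph{Amer. J. Math.} 146 (2024).

\bibitem{NSS} T. Nagai, T. Senba and T. Suzuki, Chemotactic collapse in a parabolic system of mathematical biology, \emph{Hiroshima Math. J.} 30 (2000), 463--497.

\bibitem{NSY} T. Nagai, T. Senba and K. Yoshida, Application of the Trudinger-Moser inequality to a parabolic system of chemotaxis, \emph{Funkcial. Ekvac.} 40 (1997), 411--433.

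\bibitem{NS} Y. Naito and T. Senba, Infinite time blow-up of solutions to the classical Keller-Segel model of chemotaxis in higher dimensions, arXiv:2608.29522.

\bibitem{OSS} H. Ohtsuka, T. Senba and T. Suzuki, Blowup in infinite time in the simplified system of chemotaxis, \emph{Adv. Math. Sci. Appl.} 17 (2007).

\bibitem{W10} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller-Segel model, \emph{J. Differential Equations} 248 (2010), 2889--2905.

\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system, \emph{J. Math. Pures Appl.} 100 (2013), 748--767.

\end{thebibliography}

\end{document}
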